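\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\bm{p}}
\newcommand{\q}{\bm{q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LINE}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{A Portrait of the People: Short Proofs \\
for Voting with Representative Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two candidates are drawn independently from a population of voters in a
metric space, and a majority vote decides between them. Cheng, Dughmi and
Kempe proved that the worst-case expected distortion of this election lies
between $\frac32$ and $2-\frac1{652}$. Their upper bound rests on a
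structural analysis of nearly extremal instances. We replace that analysis
with one inequality about a pair of candidates, which we then average. The
proof takes a few lines and gives the stronger bound $\frac74$.

Averaging also gives short proofs of their two companion theorems: the tight
bound of $4-2\sqrt2$ on the line, and the tight bound of $2$ when candidates
and voters have different distributions. All proofs are self-contained.
\end{abstract}

\section{Introduction}

\epigraph{\it ``It should be in miniature, an exact portrait of the people
at large.''}{--- \textup{John Adams}}

Adams was describing a representative assembly, but one may ask the same of
the names on a ballot. Cheng, Dughmi and Kempe~\cite{CDK17} gave a
quantitative reason to do so. A majority vote records which candidate each
voter prefers and ignores by how much, so it can elect the candidate who is
worse for society. They proved that the worst-case expected loss is smaller
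when the candidates are sampled from the voters. Their proof for general
metric spaces is long and yields only a slight advantage, which prompts the
following question:

\begin{quote}
Is there a direct reason why representative candidates make majority voting
more accurate?
\end{quote}

The standard bad instance~\cite{ABP15} suggests an answer.

\begin{example}\label{ex:three}
Candidates stand at $-1$ and $1$ on the line. A fraction $\frac12-\eps$ of
the voters is at $-1$, and the rest are at $\eps>0$. The candidate at $1$
wins. As $\eps\to0$, his average distance to the voters tends to $\frac32$,
and his opponent's tends to $\frac12$.
\end{example}

Here the loser is four times as far from the winner as he is from the
average voter. Every costly mistake of the majority requires a distant
opponent in this way. But an opponent drawn from the voters is, in
expectation, exactly as far away as the average voter. We show that this
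observation is enough.

\subsection*{The Model}
We use the model of~\cite{CDK17}. Voters are distributed over a finite
metric space according to $\q$, and two candidates are drawn independently
from a distribution $\p$. A candidate's \emph{social cost} is his average
distance to the voters. The \emph{distortion} of the election is the cost of
the majority winner divided by the smaller of the two costs, and we study
its expectation. The candidates are \emph{representative} if $\p=\q$.

\subsection*{Our Results}
The main theorem of~\cite{CDK17} for general metric spaces places the
worst-case expected distortion with representative candidates between
$\frac32$ and $2-\frac1{652}$. In Section~\ref{sec:metric}, we prove it with
the upper bound improved to $\frac74$. We show that an election between
candidates with costs $c_x,c_y$ at distance $d_{x,y}$ has distortion at most
\[
1+\frac38\left(\frac{d_{x,y}}{c_x}+\frac{d_{x,y}}{c_y}\right).
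\]
Each fraction in the parentheses has expectation $1$, and the bound follows.
The original proof combines a mass-shifting lemma, a three-way partition of
the space around an election of distortion close to $3$, an analysis of
triples in eleven cases, and a numerical estimate. None of these is needed.
A reader interested only in this theorem can read Lemma~\ref{lem:basic} and
Section~\ref{sec:metric}.

\smallskip

We also reprove the other two theorems of~\cite{CDK17}, both originally
obtained by repeatedly modifying an instance until its support is small. In
Section~\ref{sec:line}, we derive the bound of $4-2\sqrt2$ on the line from
one integral and one completed square. In Section~\ref{sec:different}, we
derive the bound of $2$ for arbitrary $\p$ and $\q$ from a random
two-coloring. The three lower-bound examples are those of~\cite{CDK17}; we
verify them for completeness.

\subsection*{Related Work}
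Distortion was introduced by Procaccia and Rosenschein~\cite{PR06}, and its
metric version by Anshelevich, Bhardwaj and Postl~\cite{ABP15}, who proved
the tight bound of $3$ for two arbitrary candidates. See~\cite{AFSV21} for a
survey. The work closest to ours is~\cite{CDK17}. A sequel~\cite{CDK18}
treats positional rules with many representative candidates. We are not
aware of other proofs of the three theorems, or of an earlier improvement on
$2-\frac1{652}$.

Several of our ingredients are known. The first inequality of
Lemma~\ref{lem:basic} appears in~\cite[Section~5.2]{CDK17}, and the role of
the median on the line is described in~\cite[Section~3.1]{CDK17}. That the
expected distance from a point to a representative candidate equals the cost
of the point is used in~\cite{CDK18} for the optimal location; we apply it
to both candidates instead. Bounding a ratio of costs one threshold at a
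time is akin to the coordinatewise analysis of sequential deliberation by
Fain et al.~\cite{FGMS17}. Our coloring is an instance of the standard
shifting technique (see, e.g.,~\cite{HM85}). What we add is a pairwise bound
for each of the three settings that can be averaged directly.

\section{Preliminaries}\label{sec:prelim}

An instance $(\D,\p,\q)$ consists of a finite metric space $\D=(d_{i,j})$
and two probability distributions on its points. The social cost of a point
$x$ is
\[
c_x=\sum_j q_j\,d_{x,j}.
\]
In an election between $x$ and $y$, each voter supports the closer
candidate, and $w(x,y)$ denotes the one with more votes. In particular,
\emph{at least half of the voters are at least as close to the winner as to
the loser}. The distortion of the election and the expected distortion of
the instance are
\[
r_{x,y}=\frac{c_{w(x,y)}}{\min(c_x,c_y)}
\qquad\text{and}\qquad
C(\D,\p,\q)=\E_{x,y\sim\p}[r_{x,y}],
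\]
where $x$ and $y$ are independent.

If all voters share one location, the winner always has the smaller cost,
and the distortion is $1$ (reading $0/0$ as $1$). We exclude this case, so
all costs are positive. Instances in~\cite{CDK17} are taken to be in general
position, meaning that no preference and no election is tied. We use this
convention only in Section~\ref{sec:line}. Sections~\ref{sec:different}
and~\ref{sec:metric} allow ties to be broken arbitrarily.

\section{Identical Distributions on the Line}\label{sec:line}

Let $\LINE$ denote the line, and let $\p=\q$. We identify points with real
numbers, and define $c_t=\E_{z\sim\p}|t-z|$ for every real $t$. Put
$\gamma=\sqrt2-1$, so that $\gamma^2=1-2\gamma$ and $1+\gamma^2=4-2\sqrt2$.

\begin{example}[\cite{CDK17}]\label{ex:line}
Place mass $\frac12-\eps$ at $-1$, mass $\frac{1-\gamma}2+\eps$ at $\eps$,
and mass $\frac\gamma2$ at $1$. Then $1$ beats $-1$. As $\eps\to0$, the
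probability of this election tends to $\frac\gamma2$, while
$c_1\to\frac{3-\gamma}2$ and $c_{-1}\to\frac{1+\gamma}2$. In the limit, the
expected distortion is at least
$1+\gamma\cdot\frac{1-\gamma}{1+\gamma}=1+\gamma^2$.
\end{example}

No instance on the line is worse.

\begin{theorem}[\cite{CDK17}]\label{thm:line}
Every $\p$ in general position satisfies $C(\LINE,\p,\p)\le4-2\sqrt2$.
\end{theorem}

Section~\ref{sec:structure} describes winners and costs relative to the
median, and Section~\ref{sec:line-proof} proves the theorem.

\subsection{Winners and Costs on the Line}\label{sec:structure}

No initial segment of the support has mass exactly $\frac12$, since its last
point would tie with the next one.\footnote{The theorem itself needs this
consequence of general position. Place masses
$\frac18,\frac38,\frac38,\frac18$ at $-3+\eps,-1,1,3-\eps$, and resolve tied
elections in favor of the costlier candidate. The expected distortion then
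tends to $\frac{19}{16}>4-2\sqrt2$.}
Hence some point, the median, has less than half of the mass strictly on
each side of it. Translate it to $0$, and for $s\ge0$ define the tails
\[
L(s)=\Pr_{z\sim\p}[z<-s],\qquad R(s)=\Pr_{z\sim\p}[z>s].
\]
Both are smaller than $\frac12$.

\begin{lemma}\label{lem:winner}
If $y$ beats $x$, then $|y|\le|x|$.
\end{lemma}

\begin{proof}
Otherwise, by symmetry, we may assume $y>|x|$. Each voter $z\le0$ then has
$|z-x|\le|z|+|x|<|z-y|$, and these voters form a strict majority for $x$.
\end{proof}

\begin{lemma}\label{lem:costs}
We have $c_0=\int_0^\infty(L+R)\,ds$, and for $t\ge0$,
\[
c_t=c_0+\int_0^t(1-2R)\,ds,\qquad c_{-t}=c_0+\int_0^t(1-2L)\,ds.
\]
In particular, the cost increases as one moves away from $0$ in either
direction.
\end{lemma}

\begin{proof}
Average the identities $|z|=\int_0^\infty\ind{|z|>s}\,ds$ and
$|t-z|=|z|+\int_0^t(1-2\cdot\ind{z>s})\,ds$ over $z\sim\p$. The formula for
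$c_{-t}$ is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}\label{sec:line-proof}

We claim that every pair of candidates satisfies
\begin{equation}\label{eq:line}
r_{x,y}-1\;\le\;\frac2{c_0}\int_0^\infty|L(s)-R(s)|\cdot
\ind{\min(x,y)<-s\text{ and }\max(x,y)>s}\,ds.
\end{equation}
This is clear if $r_{x,y}=1$, so suppose that $y$ wins and $c_y>c_x$. By
Lemmas~\ref{lem:winner} and~\ref{lem:costs}, $|y|\le|x|$ and the candidates
are on opposite sides of $0$. Thus $-y$ lies between $0$ and $x$, so
$c_x\ge c_{-y}\ge c_0$, and
\[
r_{x,y}-1=\frac{c_y-c_x}{c_x}\le\frac{c_y-c_{-y}}{c_0}
\le\frac2{c_0}\int_0^{|y|}|L-R|\,ds.
\]
This is~\eqref{eq:line}, because the indicator there equals $1$ exactly when
$s<|y|$.

For independent $x,y\sim\p$, the indicator has expectation $2L(s)R(s)$.
Therefore
\[
C(\LINE,\p,\p)-1\;\le\;
\frac{\int_0^\infty4LR\,|L-R|\,ds}{\int_0^\infty(L+R)\,ds}.
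\]
We compare the integrands. Fix $s$, and let $a\ge b$ be the two numbers
$L(s),R(s)$. Since $\gamma^2a(a+b)-b(a-b)=(\gamma a-b)^2\ge0$ and
$a\le\frac12$,
\[
4ab(a-b)\le4a^2\gamma^2(a+b)\le\gamma^2(a+b).
\]
Hence $C(\LINE,\p,\p)\le1+\gamma^2=4-2\sqrt2$. \qed

\section{Different Distributions}\label{sec:different}

Now let the metric and both distributions be arbitrary. As observed
in~\cite{CDK17}, the expected distortion can approach $2$ even on the line.
Take the voters of Example~\ref{ex:three}, and let $\p$ be uniform on
$\{-1,1\}$. Half of the elections have distortion $1$, and the others have
distortion tending to $3$.

\begin{theorem}[\cite{CDK17}]\label{thm:different}
Every instance satisfies $C(\D,\p,\q)\le2$.
\end{theorem}

The next lemma contains everything about majority voting and the triangle
inequality that we need, both here and in Section~\ref{sec:metric}.

\begin{lemma}[\cite{ABP15,CDK17}]\label{lem:basic}
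If $y$ beats $x$, then $2(c_y-c_x)\le d_{x,y}\le c_x+c_y$. In particular,
$c_y\le3c_x$.
\end{lemma}

\begin{proof}
The difference $d_{y,j}-d_{x,j}$ is at most $0$ for at least half of the
voters $j$, and at most $d_{x,y}$ for the rest. Its average, $c_y-c_x$, is
thus at most $d_{x,y}/2$. Averaging $d_{x,y}\le d_{x,j}+d_{y,j}$ over the
voters gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:different}]
Draw $\theta$ uniformly from $[0,1)$, independently of the candidates, and
color each point $i$ by the parity of $\lfloor\theta+\log_3c_i\rfloor$.

Fix $x,y$ and let $s=\log_3r_{x,y}$, which lies in $[0,1]$ by
Lemma~\ref{lem:basic}. If $s>0$, then $\log_3c_x$ and $\log_3c_y$ differ by
exactly $s$, so the two floors are consecutive integers with probability
$s$. Thus every pair gets different colors with probability at least
$\log_3r_{x,y}$. On the other hand, under any fixed coloring, two
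i.i.d.\ candidates get different colors with probability at most $\frac12$.
Hence $\E[\log_3r_{x,y}]\le\frac12$. By convexity, $3^s\le1+2s$ on $[0,1]$,
and so
\[
\E[r_{x,y}]\le1+2\,\E[\log_3r_{x,y}]\le2.\qedhere
\]
\end{proof}

\section{Identical Distributions in General Metric Spaces}\label{sec:metric}

We come to the main theorem, in which the candidates are representative and
the metric is arbitrary.

\begin{theorem}\label{thm:main}
Over all finite metric spaces $\D$ and distributions $\p$,
\[
\frac32\;\le\;\sup_{\D,\p}C(\D,\p,\p)\;\le\;\frac74\;<\;2-\frac1{652}.
\]
\end{theorem}

The upper bound is the average of the following inequality.

\begin{lemma}\label{lem:key}
Every pair of candidates satisfies
$\displaystyle
r_{x,y}\le1+\frac38\left(\frac{d_{x,y}}{c_x}+\frac{d_{x,y}}{c_y}\right)$.
\end{lemma}

\begin{proof}
This is clear if $r_{x,y}=1$, so suppose that $y$ wins and
$r=r_{x,y}=c_y/c_x>1$. Lemma~\ref{lem:basic} gives $d_{x,y}\ge2(c_y-c_x)$
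and $r\le3$. Hence
\[
\frac{d_{x,y}}{c_x}+\frac{d_{x,y}}{c_y}
\;\ge\;2(r-1)\left(1+\frac1r\right)\;\ge\;\frac83\,(r-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, we use the construction of~\cite{CDK17}. Let $n\ge3$
and $\eps=1/n$. Give a point $0$ mass $\frac{1-\eps}2$, and divide the
remaining mass equally among points $1,\dots,n$. These $n$ points are at
distance $1-\eps$ from each other and at distance $1$ from $0$. Each
candidate $i\ge1$ beats $0$, since all voters outside $0$ strictly prefer
him. As $n\to\infty$, we have $c_0\to\frac12$ and $c_i\to1$, and the
probability that exactly one candidate is at $0$ tends to $\frac12$. In the
limit, the expected distortion is at least
$\frac12\cdot2+\frac12\cdot1=\frac32$. The elections against $0$ involve no
ties, so the bound survives a small perturbation into general position.

For the upper bound, fix $x$. Because $y$ is independent of $x$ and
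distributed like a voter, $\E_y[d_{x,y}]=c_x$. Thus
$\E_{x,y}[d_{x,y}/c_x]=1$, and symmetrically $\E_{x,y}[d_{x,y}/c_y]=1$.
Taking expectations in Lemma~\ref{lem:key} yields
\[
C(\D,\p,\p)\le1+\frac38\,(1+1)=\frac74.\qedhere
\]
\end{proof}

\section{Discussion and Open Questions}\label{sec:conclusion}

Representative candidates lower the worst-case expected distortion from $2$
to at most $\frac74$. The proof uses representativeness only once, in the
identity $\E_y[d_{x,y}]=c_x$, so it also applies when $\p$ is merely close
to $\q$, a setting raised in~\cite{CDK17}. If $W$ is the earthmover distance
between $\p$ and $\q$, the triangle inequality gives
$\E_{y\sim\p}[d_{x,y}]\le c_x+W$. Lemma~\ref{lem:key} then yields
\[
C(\D,\p,\q)\le\frac74+\frac34\cdot\frac{W}{\min_xc_x}.
\]

Cheng, Dughmi and Kempe conjecture that the supremum in
Theorem~\ref{thm:main} is $\frac32$. We do not settle this, and the
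inequalities of Lemma~\ref{lem:basic} alone cannot give less than $\frac74$.
To see why, take two points $x,y$ at distance $1$ with masses
$\frac34,\frac14$, and declare $y$ the winner against the will of the
majority. Both inequalities hold with equality, and the expected distortion
is exactly $\frac74$. Further progress must therefore use more about the
voters who support the winner.

\end{document}
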